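# Tight Bounds on the VC Dimension of Metric Balls under Fréchet and Hausdorff Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study set systems whose elements are polygonal curves with $m$ vertices in $\mathbb R^d$ and whose ranges are metric balls centered at curves with $k$ vertices. The distance is the Hausdorff, Fréchet or weak Fréchet distance, or the discrete Hausdorff or discrete Fréchet distance. The best known upper bound on the VC dimension is $O(dk\log(km))$, while the known lower bounds only match it one parameter at a time. We prove that it is tight in all parameters simultaneously whenever $d\ge2$ and $d+m\ge5$. On the real line we improve it to $O(k\log m)$ for four of the five distances, and show that no such improvement is possible for the discrete Fréchet distance. Altogether, we determine the VC dimension up to an absolute constant for all $d$, $k$ and $m$, except for three distances in the single case $d=m=2$.

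## 1 Introduction

A *range space* consists of a ground set and a family of its subsets, called ranges. Its VC dimension governs how many random samples are needed to estimate the sizes of all ranges, or to learn a range from labeled examples. For trajectories and time series, a natural range is the set of curves within a given distance of a query curve. The query often has far fewer vertices than the data, so the two complexities $k$ and $m$ are kept apart.

Driemel, Nusser, Phillips and Psarros [1] initiated the study of these range spaces. They proved upper bounds between $O(dk\log(dkm))$ and $O(d^2k^2\log(dkm))$, depending on the distance. Their lower bounds are $\Omega(\max(k,\log m))$ for $d\ge2$ and $\Omega(\max(dk\log k,\log dm))$ for $d\ge4$. The latter builds on work of Csikós, Mustafa and Kupavskii [4]. Brüning and Driemel, and independently Cheng and Huang for the Fréchet distance, then improved the upper bounds to $O(dk\log(km))$; see [2, 3].

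These bounds leave three questions open. The first is whether $\log m$ multiplies $dk$ or is only added to it. The second is whether the factor $\log k$ is needed in two and three dimensions, where trajectories live. The third concerns time series, that is, $d=1$, to which the lower bounds do not apply. Our contribution is to answer these questions.

## 2 Definitions

Logarithms are binary, $[n]=\{1,\dots,n\}$, and all implicit constants are absolute.

### 2.1 Distance measures

Let $\mathbb X^d_m=(\mathbb R^d)^m$. We view $s=(s_1,\dots,s_m)$ also as a piecewise linear map on $[1,m]$, and write $s[u,v]$ for a subcurve.

The Hausdorff distance of two compact sets is the least $r$ such that each lies in the closed $r$-neighborhood of the other. Applied to the images of two curves it gives $d_H$, and applied to their vertex sets it gives $d_{dH}$.

A *traversal* moves one point along each curve from its first vertex to its last. Its *width* is the largest Euclidean distance between the two points. The least width is

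- $d_{wF}$, if the points move continuously;
- $d_F$, if they move continuously and never backwards;
- $d_{dF}$, if in each step one or both of them jump to the next vertex.

We have
$$d_H\le d_{wF}\le d_F\le d_{dF},\qquad d_{dH}\le d_{dF}.\tag{1}$$
When a radius $r$ is fixed, *near* means at distance at most $r$, and *far* means not near.

### 2.2 Range spaces

A set is *shattered* if the ranges cut out all its subsets. The VC dimension is the largest size of a shattered set. By the Sauer–Shelah lemma, a family of more than $\sum_{i\le D}\binom ni$ subsets of an $n$-set shatters a set of more than $D$ elements.

### 2.3 Range spaces induced by distance measures

For $\rho\in\{dH,H,wF,F,dF\}$, let $\nu_\rho(d,k,m)$ be the VC dimension of the ranges
$$\{s\in\mathbb X^d_m: d_\rho(q,s)\le r\},\qquad q\in\mathbb X_k^d,\ r>0 .$$
It is at least $1$. It is nondecreasing in each argument, since vertices may be repeated. We use two known bounds, valid for all five distances.

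- **(U)** $\nu_\rho(d,k,m)=O(dk\log(2km))$ [2, 3].
- **(L)** $\nu_\rho(2,k,1)=\Omega(k)$, and $\nu_\rho(d,k,1)=\Omega(dk\log 2k)$ for $d\ge4$ [1, Section 9]. For bounded $k$, this is just the VC dimension of Euclidean balls.

## 3 Our Results

**Theorem 1.** *Let $d\ge2$, $k,m\ge1$ and $d+m\ge5$. For all five distances,*
$$\nu_\rho(d,k,m)=\Theta(dk\log(2km)).$$

**Theorem 2.** *For $d=1$ the VC dimension is given by the following table. In every case not listed, including the continuous Hausdorff distance, it is $\Theta(1)$.*

| distance | range | VC dimension |
|---|---|---|
| discrete Hausdorff | $k,m\ge2$ | $\Theta(k\log m)$ |
| Fréchet, weak Fréchet | $k,m\ge3$ | $\Theta(k\log m)$ |
| discrete Fréchet | $k\ge2$, $m\in\{2,3\}$ | $\Theta(k)$ |
| discrete Fréchet | $k\ge2$, $m\ge4$ | $\Theta(k\log(km))$ |

**Theorem 3.** *For $d\in\{2,3\}$ and all five distances, $\nu_\rho(d,k,1)=\Theta(k)$. Moreover, $\nu_{wF}(2,k,2)=\Theta(k)$ and $\nu_{dH}(2,k,2)=\Theta(k\log 2k)$.*

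We point out three things.

1. By Theorem 3, the condition $d+m\ge5$ is sharp. For every other pair $(d,m)$ with $d\ge2$, the conclusion of Theorem 1 fails for some distance.
2. On the line, the discrete Fréchet distance has asymptotically larger VC dimension than the continuous one when $m\ge4$ is fixed and $k$ grows.
3. We do not determine $\nu_\rho(2,k,2)$ for $\rho\in\{H,F,dF\}$. It lies between $\Omega(k)$ and $O(k\log2k)$. These are the only remaining cases.

## 4 Our Approach

For long ground curves, each vertex of the center stores $\Omega(d\log m)$ bits, and each ground curve reads one bit. For short ground curves, we start from $\Omega(k\log k)$ rectangles or lines, any subfamily of which can be pierced exactly by $k$ points. The task is then to simulate piercing with curves of two, three or four vertices.

The upper bounds on the line need a different idea. Specifying the order of the $k$ vertices of the center costs $k\log k$ bits, which we cannot afford. We instead read the center once from start to end, and arrange that each ground curve reacts only $m^{O(1)}$ times. It then suffices to record how many curves react at each step.

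## 5 Basic Idea: Long Curves in the Ground Set

Let $X$ and $Y$ be finite sets. A nowhere zero function $\phi$ on $X\times Y$ is *$d$-flat* if
$$\phi(x,y)=f(x)+g(y)+\langle F(x),G(y)\rangle$$
for real functions $f,g$ and maps $F,G$ into $\mathbb R^{d-1}$. The next lemma is the usual approximation of halfspaces by balls.

**Lemma 4.** *Let $\phi$ be $d$-flat and let $a,b\in\mathbb R^d$ have distance $1$. There are points $\hat x$ $(x\in X)$ arbitrarily close to $a$, and $\hat y$ $(y\in Y)$ arbitrarily close to $b$, such that $\|\hat x-\hat y\|<1$ if $\phi(x,y)>0$ and $\|\hat x-\hat y\|>1$ otherwise.*

*Proof.* Assume $a=0$ and $b=(0,\dots,0,1)$. Put
$$\hat x=\big(\varepsilon F,\ \varepsilon^2(f+\|F\|^2/2)\big),\qquad \hat y=\big(\varepsilon G,\ 1-\varepsilon^2(g+\|G\|^2/2)\big).$$
Then $\|\hat x-\hat y\|^2=1-2\varepsilon^2\phi(x,y)+O(\varepsilon^4)$. Take $\varepsilon$ small. ∎

**Theorem 5.** *If $d\ge2$ and $m\ge2k$, then $\nu_\rho(d,k,m)\ge k\lfloor d/2\rfloor\lfloor\log m\rfloor$ for all five distances.*

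*Proof.* Let $h=\lfloor d/2\rfloor$, $t=\lfloor\log m\rfloor$ and $r=1$. Identify the elements of $Y=[h]\times\{0,1\}^t$ with distinct integers, and let $X$ consist of the $h$-subsets of $Y$. As in the construction of cyclic polytopes, consider
$$\phi(x,y)=\prod_{c\in x}(y-c)^2-\tfrac12 .$$
This is a monic polynomial in $y$ of degree $2h\le d$, so it is $d$-flat. It is negative exactly when $y\in x$.

Choose distinct unit vectors $b_1,\dots,b_k$. For each $a\in[k]$, Lemma 4 gives points $x^a$ close to $b_a$ and $y^a$ close to $2b_a$ that are far from each other exactly when $y\in x$.

For $(a,i,j)\in[k]\times[h]\times[t]$, form $s_{aij}$ from $(b_1,\dots,b_k)$ by inserting after $b_a$ all points $y^a$ with $y=(i,\tau)$ and $\tau_j=0$. This curve has $k+2^{t-1}\le m$ vertices.

Given labels $\lambda_{aij}\in\{0,1\}$, put
$$x_a=\{(i,(\lambda_{ai1},\dots,\lambda_{ait})):i\in[h]\},$$
and let $q$ have the vertices $q_a=(x_a)^a$.

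If $\lambda_{aij}=1$, match every $b_c$ to $q_c$ and the inserted points to $q_a$. This shows $d_{dF}(q,s_{aij})\le1$.

If $\lambda_{aij}=0$, some inserted point $y^a$ is far from $q_a$. For $c\ne a$, the number $\langle y^a-q_a,q_c-q_a\rangle$ is close to $\langle b_a,b_c-b_a\rangle<0$. So $q_a$ is the point of the convex hull of $q$ closest to $y^a$. Hence $d_H$ and $d_{dH}$ both exceed $1$.

By (1), the curves $s_{aij}$ are shattered under all five distances. ∎

## 6 Preliminaries

### 6.1 Piercing rectangles and lines

We claim no novelty for the next two lemmas, and include proofs to obtain the forms we need. The first is a version of a lemma of Kupavskii, Mustafa and Pach [6], which builds on Pach and Tardos [5]. The second follows the probabilistic lower bounds for $k$-fold unions of Eisenstat and Angluin, and of Eisenstat [7].

**Lemma 6.** *For $N=2^t$ there is a family of $tN/2$ rectangles $R=[x_1,x_2]\times[y_1,y_2]$ with $x_1,x_2,y_1,y_2\in[N]$ with the following property. For every subfamily there is a permutation $\pi$ of $[N]$ whose graph meets exactly the rectangles of that subfamily.*

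*Proof.* For $t=0$ take the empty family. To pass from $N$ to $2N$, place one copy of the family in each of the halves $x\le N$ and $x>N$, replacing row $y$ by the two rows $2y-1,2y$. Add the $N$ rectangles $[1,N]\times\{2y\}$.

Given a subfamily, apply induction to both copies. Each pair of rows receives one point from each half. Put the left point in row $2y$ if $[1,N]\times\{2y\}$ is selected, and in row $2y-1$ otherwise. Put the right point in the other row. The number of rectangles is $tN+N$, as required. ∎

**Lemma 7.** *For every $K$ there are a finite set $P\subset\mathbb R^2$ and a set $L$ of $\Omega(K\log K)$ lines such that every subset of $L$ is exactly the set of lines of $L$ met by some $Q\subseteq P$ with $|Q|\le K$.*

*Proof.* It suffices to treat $K=tN/2$ with $N=2^t$ and $t\ge5$. Let $P=[N]\times[tN]$, and consider the $n=4tK$ lines $y+ix=c$ with $i\in[t]$ and $c\in[2tN]$. Each point of $P$ lies on $t$ of them. Each line contains at most a $1/(tN)$ fraction of $P$.

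Draw $K$ points of $P$ uniformly and independently, and let $U$ be the set of lines they meet. Call a point *saturated* if all its $t$ lines are in $U$. A saturated point was either drawn itself, or its lines are met by $t$ different draws. So a fixed point is saturated with probability at most
$$\frac{K}{tN^2}+\Big(\frac K{tN}\Big)^t\le2^{1-t}.$$
By Markov's inequality, with probability at least $1/2$ the set $U$ saturates at most a $2^{2-t}$ fraction of $P$. Any particular such $U$ occurs with probability at most $2^{(2-t)K}$, because all drawn points are saturated.

Thus there are at least $2^{(t-2)K-1}\ge2^{n/8}$ different sets $U$. By the Sauer–Shelah lemma, they shatter a set of at least $n/100$ lines. ∎

### 6.2 Counting on the line

Fix $n$ curves in $\mathbb X^1_m$, where $m\ge2$. The *thresholds* of a curve $s$ are the numbers $s_j\pm r$. They cut the line into at most $4m+1$ points and open intervals, the *$s$-cells*. All $2nm$ thresholds together cut it into at most $4nm+1$ *cells*.

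The order of the thresholds, including ties, is the *type* of $r$. There are $O(n^2m^2)$ types. For radii of the same type we identify corresponding cells.

Call a quantity *small* if it is at most $(m(2+n/k))^{O(k)}$. Products of boundedly many small quantities are small. So are $2^{O(k)}$ and the number $\binom{4nm+1+k}{k}$, which bounds the number of nondecreasing sequences of at most $k$ cells.

**Lemma 8.** *Suppose that, for every set of curves and every type, the balls of that type cut out a small number of subsets. Then $\nu_\rho(1,k,m)=O(k\log m)$.*

*Proof.* For a shattered set, $2^n\le O(n^2m^2)\,(m(2+n/k))^{O(k)}$. Taking logarithms gives $n/k=O(\log m+\log(2+n/k))$. Hence $n/k=O(\log m)$. ∎

A *monitor* is a deterministic process, attached to one ground curve $s$, that reads $q_1,\dots,q_k$ in order. Before step $i$ it names an interval, possibly empty, that is a union of $s$-cells. This interval depends only on $i$ and on what the monitor has learned so far. If $q_i$ lies in the interval, the monitor learns only this fact. Otherwise it *wakes* and learns the $s$-cell of $q_i$.

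**Lemma 9.** *Fix a type and a collection of monitors. The number of joint transcripts with at most $W$ wake-ups in total is at most $(4em)^k(1+W/k)^{3k}$. This is small if $W=nm^{O(1)}$.*

*Proof.* Let $w_i$ monitors wake at step $i$. There are at most $\binom{W+k}k\le(e(1+W/k))^k$ sequences $(w_i)$.

Fix this sequence and the transcript before step $i$, so that all intervals are known. Monitors with an empty interval wake. The nonempty intervals lying to the left of $q_i$ form an initial segment in the order of their rightmost cells, so this set is determined by its size. The same holds on the right. Hence there are at most $w_i+1$ choices for the set of waking monitors.

These monitors have at most $2mw_i$ thresholds, so there are at most $4mw_i+1$ possibilities for what they learn. Finally, by the inequality of arithmetic and geometric means,
$$\prod_i(w_i+1)(4mw_i+1)\le(4m)^k(1+W/k)^{2k}.\qquad∎$$

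## 7 The Hausdorff distance

### 7.1 Short curves in the ground set

**Lemma 10.** $\nu_{dH}(2,k,2)=\Omega(k\log k)$.

*Proof.* Take $P$ and $L$ from Lemma 7. Add to $P$, and to every $Q$, the corners of a large generic triangle whose interior meets all lines. Let $\eta>0$ be smaller than the distance between any point of $P$ and any line of $L$ not containing it.

For $\ell\in L$, fix a point $c_\ell\in\ell$ and a unit normal $n_\ell$, and put $s_\ell=(c_\ell+(r+\eta)n_\ell,\ c_\ell-(r+\eta)n_\ell)$. For large $r$, each point of $P\setminus\ell$ is near the vertex of $s_\ell$ on its own side. Points of $\ell$ are far from both vertices. Since $Q$ has points on both sides of $\ell$, we get $d_{dH}(Q,s_\ell)\le r$ exactly when $Q$ avoids $\ell$. ∎

**Lemma 11.** $\nu_H(2,k,3)=\Omega(k\log k)$.

*Proof.* Let $r=1$, and take $P$ and $L$ from Lemma 7. After an affine map, $P\subset[\Lambda/4,\Lambda/2]\times[-0.01,0.01]$ has distinct abscissae, and each line is the graph of a function $\ell$ with $|\ell|\le0.01$ on $[0,\Lambda]$. Stretching horizontally, we may also assume the following.

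- $\Lambda\ge100$, and the abscissae differ by more than $10$.
- For some $\delta\in(0,0.01]$, we have $|\ell(x)-p_y|\ge\delta$ whenever $p\in P\setminus\ell$ and $|x-p_x|\le2$.

Put $\kappa=1+\delta/2$ and
$$s_\ell=\big((0,-\tfrac12),\ (\Lambda,\ell(\Lambda)),\ (0,\ell(0))\big).$$
Given $Q$, the center $q$ starts at $(0,0)$ and ends at $(\Lambda,0)$. In between, for each $p\in Q$ from left to right, it follows the translate by $p$ of
$$(-2,0),\ \kappa(-0.8,0.6),\ (-2,0),\ (-2,-\kappa),\ (2,-\kappa),\ (2,0),\ \kappa(0.8,0.6),\ (2,0).$$
Every $p\in Q$ has distance $\kappa$ from $q$. So $d_H(q,s_\ell)>1$ if $\ell$ meets $Q$.

Suppose that $\ell$ avoids $Q$. The points of $q$ of height at least $-1/2$ are near the second edge of $s_\ell$. Its other points have height at least $-1.02$ and lie in the *windows* $|x-p_x|\le2$, $p\in Q$. There the first edge of $s_\ell$ has height in $[-1/2,-1/5]$, so these points are near the first edge.

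Conversely, outside the windows $q$ has height in $[-0.01,0.01]$, so there $s_\ell$ is near $q$. Inside a window, write a point of $s_\ell$ as $p+(x,y)$, and use coordinates relative to $p$. There are three cases.

- If $-0.51\le y\le-\delta$, the point is near the edge at height $-\kappa$.
- If $\delta\le y\le0.02$ and $|x|\ge1.5$, it is near one of $(\pm2,0)$.
- If $\delta\le y\le0.02$ and $|x|<1.5$, its squared distance from the closer of $(\pm0.8,0.6)$ is $1+|x|(|x|-1.6)+y(y-1.2)\le1-\delta$. So it is within $(1-\delta/2)+\delta/2=1$ of one of $\kappa(\pm0.8,0.6)$.

Hence $d_H(q,s_\ell)\le1$. The center has at most $8K+2$ vertices. ∎

In three dimensions, segments suffice. We use the exponential rescaling of [4, 5], together with the observation that the resulting inequality is bilinear in suitable coordinates.

**Lemma 12.** $\nu_\rho(3,k,2)=\Omega(k\log k)$ *for* $\rho\in\{H,wF,F\}$.

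*Proof.* Let $r=1$. For $p=(x,y)\in[N]^2$ and a rectangle $R$ of Lemma 6, the number
$$\psi=9^{x-x_2}+9^{x_1-x}+9^{y-y_2}+9^{y_1-y}-5$$
is negative if $p\in R$ and positive otherwise. Put $z_p=9^{x+y}$ and
$$g_R(z)=\big(9^{x_1}+9^{-y_2}z,\ \ 9^{y_1}+9^{-x_2}z\big).$$
Then $9^x\psi=\langle(1,9^{x-y}),g_R(z_p)\rangle-5\cdot9^x$. So there are a unit vector $n_p\in\mathbb R^2$ and a number $c_p$, independent of $R$, such that $c_p-\langle n_p,g_R(z_p)\rangle$ is positive if $p\in R$ and negative otherwise.

Fix $Z>\max_p z_p$. Let $s_R$ be the segment $z\mapsto(\varepsilon g_R(z),z)$ for $0\le z\le Z$, and put $v_p=((1+\varepsilon c_p)n_p,z_p)$. The distance from $v_p$ to the point of $s_R$ at the same height is
$$1+\varepsilon\big(c_p-\langle n_p,g_R(z_p)\rangle\big)+O(\varepsilon^2).$$
The segment makes an angle $O(\varepsilon)$ with the vertical, so the distance from $v_p$ to $s_R$ has the same expansion. Take $\varepsilon$ small.

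Given $\pi$, let $q$ start at $(0,0,0)$, visit the points $v_{(x,\pi(x))}$ in order of height, and end at $(0,0,Z)$. If the graph of $\pi$ meets $R$, then $d_H(q,s_R)>1$. Otherwise, matching points of equal height and using convexity gives $d_F(q,s_R)\le1$. Apply (1). ∎

### 7.2 Curves on the line

**Lemma 13.** *For $k,m\ge2$ and $\rho\in\{dH,dF\}$, we have $\nu_\rho(1,k,m)=\Omega(k\log m)$.*

*Proof.* Let $M$ be a large integer and $r=M+1$. For $v\in[M]$, define the *gap* $(v-r-\frac12,\ v+r+\frac12)$. For $S\subseteq[M]$, the *cluster* of $S$ lists $S\cup\{0,M+1\}$ in increasing order. If $v\notin S$, the gap and the cluster have $d_{dF}\le r$. If $v\in S$, they have $d_{dH}>r$.

Now concatenate gaps $v_1,v_2,\dots$ placed at sites $10r$ apart, and do the same with clusters $S_1,S_2,\dots$ at the same sites. Under both distances, the two curves are near exactly when $v_i\notin S_i$ for all $i$. Put $N=\lfloor k/2\rfloor$.

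*Case $m\ge2k$.* Let $t=\lfloor\log m\rfloor$, use $N$ sites, and identify $\{0,1\}^t$ with a subset of $[M]$. The ground curve $(a,j)\in[N]\times[t]$ has the cluster of $\{\tau:\tau_j=0\}$ at site $a$, and the cluster of $\emptyset$ elsewhere. It has $2N+2^{t-1}\le m$ vertices. The center with gaps $\tau(1),\dots,\tau(N)$ is near it exactly when $\tau(a)_j=1$. So $Nt$ curves are shattered.

*Case $16\le m<2k$.* Let $t=\lfloor\log m\rfloor-3$, and use one site for each $\sigma\in\{0,1\}^t$. The ground curve $(a,j)$ has gap $a$ at the sites with $\sigma_j=0$, and gap $N+1$ elsewhere. The center has the cluster of $\{a:\tau(a)=\sigma\}$ at site $\sigma$. These curves have $2^{t+1}\le m$ and $2^{t+1}+N\le k$ vertices. Again they are near exactly when $\tau(a)_j=1$.

*Case $m<16$.* With one site, the gaps $1,\dots,k-2$ are shattered by clusters. ∎

**Theorem 14.** *For $m\ge2$, we have $\nu_{dH}(1,k,m)=O(k\log m)$.*

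*Proof.* For a fixed type, the subset cut out by a ball is determined by the set of cells that contain a vertex of its center. The number of such sets is small. Apply Lemma 8. ∎

## 8 The Fréchet distance

### 8.1 Short curves in the ground set

The next three constructions use the rectangles $R=[x_1,x_2]\times[y_1,y_2]$ of Lemma 6. The center is built from $\pi$, has $O(N)$ vertices, and treats the coordinate $x$ as time. Note that $(u-v)^2-\frac12$ is $2$-flat on any finite set of integers, and is negative exactly when $u=v$.

**Lemma 15.** $\nu_\rho(2,k,3)=\Omega(k\log k)$ *for* $\rho\in\{wF,F,dF\}$.

*Proof.* Let $r=1$. By Lemma 4, there are points $a_u$ close to $o=(0,0)$ and $z_v$ close to $(0,-1)$, for $u,v\in[2N]$, that are far exactly when $u=v$. Apply the lemma also to $-(y-y_1+\frac12)(y-y_2-\frac12)$. It gives points $w_y$ close to $(0,\frac12)$ and $b_R$ close to $(0,\frac32)$ that are near exactly when $y_1\le y\le y_2$.

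Put $s_R=(a_{x_2},b_R,a_{N+x_1})$. The center $q$ is the concatenation, for $x=1,\dots,N$, of the blocks
$$o,\ z_{N+x},\ o,\ w_{\pi(x)},\ o,\ z_x .$$

Suppose $(x,\pi(x))\in R$. Match $w_{\pi(x)}$ to $b_R$, all earlier vertices to $a_{x_2}$, and all later vertices to $a_{N+x_1}$. Since $z_{N+x_1}$ comes before $w_{\pi(x)}$ and $z_{x_2}$ comes after it, this gives $d_{dF}(q,s_R)\le1$.

Conversely, suppose $d_{wF}(q,s_R)\le1$. The point $z_{N+x_1}$ is far from the whole second edge of $s_R$, because the closest point of that edge is $a_{N+x_1}$. Likewise, $z_{x_2}$ is far from the first edge. During some time interval of the traversal, the point on $q$ moves from $z_{N+x_1}$ to $z_{x_2}$ without leaving the subcurve between them. In that interval the point on $s_R$ passes through $b_R$.

The edges $oz_v$ are far from $b_R$, and the point of $ow_y$ closest to $b_R$ is $w_y$. So $w_{\pi(x)}$ is near $b_R$ for some $x\in[x_1,x_2]$, which means $(x,\pi(x))\in R$. Apply (1). ∎

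**Lemma 16.** $\nu_{dF}(3,k,2)=\Omega(k\log k)$.

*Proof.* Let $r=1$ and let $e$ be a unit vector. For $p=(x,y)$, the function
$$9^x\big(9^{x_1-x}+9^{y-y_2}+9^{y_1-y}-4\big)=9^{x_1}-4\cdot9^x+9^{x+y}9^{-y_2}+9^{x-y}9^{y_1}$$
is $3$-flat. So there are points $v_p$ close to $0$ and $a_R$ close to $e$ that are far exactly when $x\ge x_1$ and $y_1\le y\le y_2$. Choose also $b_u$ close to $e/2$ and $z_{u'}$ close to $3e/2$, for $u,u'\in[N]$, that are far exactly when $u=u'$. Put
$$s_R=(a_R,b_{x_2}),\qquad q=(v_{(1,\pi(1))},z_1,\dots,v_{(N,\pi(N))},z_N,0).$$
The only vertex of $q$ far from $b_{x_2}$ is $z_{x_2}$. Hence $d_{dF}(q,s_R)\le1$ exactly when all vertices up to $z_{x_2}$ are near $a_R$. This holds exactly when the graph of $\pi$ avoids $R$. ∎

**Proof of Theorem 1.** The upper bound is (U). If $m\ge2k$, the lower bound is Theorem 5. If $m<2k$, it suffices to prove $\Omega(dk\log2k)$. For $d\ge4$ this is (L). For $d=3$, $m\ge2$ it follows from Lemmas 10, 12 and 16. For $d=2$, $m\ge3$ it follows from Lemmas 10, 11 and 15. ∎

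### 8.2 Lower bounds on the line

The next construction uses vertices at which one curve can wait while the other advances, as in the hardness reductions of Bringmann and Mulzer [11].

**Lemma 17.** $\nu_{dF}(1,k,4)=\Omega(k\log k)$.

*Proof.* Let $r=10$ and $\varepsilon=1/(10N)$. Put
$$s_R=\big(-1+\varepsilon(x_2-1),\ \ 15+\varepsilon y_1,\ \ -15+\varepsilon y_2,\ \ 1+\varepsilon(x_1+1)\big).$$
Let $q$ be the concatenation, for $x=1,\dots,N$, of the blocks
$$-9+\varepsilon x,\ \ 0,\ \ 5+\varepsilon\pi(x),\ \ -5+\varepsilon\pi(x),\ \ 0,\ \ 9+\varepsilon x,\ \ 0.$$

Consider a discrete traversal of width at most $10$. No point is near both middle vertices of $s_R$, so they are matched to two consecutive vertices of $q$, the first positive and the second negative. These must be the third and fourth vertices of some block $x$. They are near their partners exactly when $y_1\le\pi(x)\le y_2$.

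Since $0$ is far from both middle vertices, all earlier vertices of $q$ are matched to the first vertex of $s_R$, and all later ones to the last. The vertices far from the first are $9+\varepsilon x'$ with $x'\ge x_2$. Those far from the last are $-9+\varepsilon x'$ with $x'\le x_1$. So this matching has width at most $10$ exactly when $(x,\pi(x))\in R$. ∎

**Lemma 18.** *For $k,m\ge3$ and $\rho\in\{wF,F\}$, we have $\nu_\rho(1,k,m)\ge\lfloor(k-1)/2\rfloor\lfloor\log(m-1)\rfloor$.*

*Proof.* For $A=\{a_1<\dots<a_h\}\subseteq[M]$, define
$$z_A=(a_1-\tfrac12,\ -a_1,\ \dots,\ a_h-\tfrac12,\ -a_h,\ M+1).$$
Let $r=M+1$, $q=z_Q$ and $s=r-z_S$. A pair of positions on $q$ and $s$ is near exactly when the corresponding values of $z_Q$ and $z_S$ have nonnegative sum.

Suppose $Q\cap S=\emptyset$. Repeatedly move the zigzag that stands at the lower peak on to its next peak, while the other waits. The sum stays nonnegative, so $d_F(q,s)\le r$.

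Suppose $a\in Q\cap S$. In any weak traversal, consider the first time at which one zigzag reaches its vertex $-a$. The other then has value at most $a-\frac12$. So $d_{wF}(q,s)>r$.

Let $N=\lfloor(k-1)/2\rfloor$ and $t=\lfloor\log(m-1)\rfloor$, and identify $[N]\times\{0,1\}^t$ with $[M]$. The set $S_{aj}=\{(a,\sigma):\sigma_j=0\}$ avoids $Q=\{(c,\tau(c)):c\in[N]\}$ exactly when $\tau(a)_j=1$. The curves have $2^t+1\le m$ and $2N+1\le k$ vertices. ∎

### 8.3 Fréchet distance predicates on the line

Let $k,m\ge2$ and $\Delta\in(0,\infty]$. A piece $q[u,v]$ is *plain* if its values lie between $q_u$ and $q_v$, and it never moves by more than $\Delta$ against the direction from $q_u$ to $q_v$. A *skeleton* is a set $E\subseteq[k]$ containing $1$ and $k$ whose consecutive elements bound plain pieces. The segments joining the corresponding vertices are its *links*. A link is *long* if its length exceeds $\Delta$, and *short* otherwise. The set $[k]$ is always a skeleton.

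Skeletons combine the signatures of Driemel, Krivošija and Sohler [8] with the growing curves of Buchin, Ophelders and Speckmann [9].

**Lemma 19.** *The links of a minimal skeleton $E$ alternate in direction. There are $p\le p'$ in $E$ such that the long links are exactly those between $p$ and $p'$. The link lengths strictly increase up to $p$ and strictly decrease after $p'$.*

*Proof.* Two consecutive pieces could be merged if they had the same direction or one were constant. Three consecutive pieces could be merged if the middle link were short and no longer than either neighbor. So every short interior link has a strictly shorter neighbor.

That neighbor is short too, so the argument can be repeated in the same direction. Thus every short link belongs to a strictly increasing initial run, or a strictly decreasing final run, of short links. Let $p$ be the end of the maximal initial run, and let the remaining short links start at $p'$. ∎

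Call $[1,p]$ the *head* and $[p',k]$ the *tail*. In each of them, the skeleton vertices at odd positions form a monotone sequence, and so do those at even positions. Each of $q[1,p]$ and $q[p',k]$ has a range of length at most $\Delta$. If $p=p'$, so does all of $q$.

For each center fix a minimal skeleton. Its *outline* consists of $E$, $p$, $p'$, the directions of the links, and the cells of the skeleton vertices in the head and tail. These cells form four monotone sequences. Hence **for a fixed type, the number of outlines is small.**

For the rest of this subsection let $\Delta=2r$, and fix $s\in\mathbb X^1_m$. A pair $(t,\sigma)\in[1,k]\times[1,m]$ is *free* if $q(t)$ is near $s(\sigma)$. For $T\subseteq[k]$, a *$T$-chain* is a finite sequence of free pairs from $(1,1)$ to $(k,m)$, nondecreasing in both coordinates. Every element of $T$ must occur as a first coordinate, and every element of $[m]$ as a second coordinate.

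The next lemma is a variant of the characterization by coupled visiting orders due to Blank and Driemel [10]. Our version needs no separate condition at the two ends.

**Lemma 20.** *If $T$ is a skeleton of $q$, then $d_F(q,s)\le r$ if and only if there is a $T$-chain.*

*Proof.* A traversal of width at most $r$ gives a chain. For the converse we use downward induction on $|T|$. If all pieces are monotone, then both curves are monotone between consecutive pairs of the chain, and we can interpolate.

Otherwise take a nonmonotone piece $q[u,v]$, say with $q_u<q_v$. Choose indices $u<x<y<v$ maximizing $q_x-q_y$, which lies in $(0,2r]$. By maximality, $q\le q_x$ on $[u,y]$ and $q\ge q_y$ on $[x,v]$. So $T\cup\{x,y\}$ is a skeleton, and it suffices to construct a chain for it.

Call a pair *low* if $s(\sigma)<q_x-r$, and *high* if $s(\sigma)>q_y+r$. No pair is both. Say that $x$ is *blocked* if two consecutive low pairs $(t,\sigma),(t',\sigma')$ satisfy $t<x<t'$. Define blocking of $y$ in the same way with high pairs.

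*Unblocking.* Suppose $x$ is blocked by these two pairs. Let $z$ be the last time in $[u,x]$ with $q(z)=q_y$, so that $q\ge q_y$ on $[z,v]$. Take the maximal run of consecutive low pairs with first coordinate greater than $z$ that contains $(t',\sigma')$. Pairs with first coordinate $v$ are not low, so all first coordinates of the run lie in $(z,v)$.

If the pair preceding the run has first coordinate at most $z$, put $t^*=z$. Otherwise let $t^*$ be a first coordinate of the run that minimizes $q$. Replace all first coordinates of the run by $t^*$. Every pair $(t_i,\sigma_i)$ of the run stays free, because
$$s(\sigma_i)-r<q_x-2r\le q_y\le q(t^*)\le q(t_i)\le s(\sigma_i)+r .$$
We still have a $T$-chain. The successor of the run is not low. Its predecessor is either not low, or has first coordinate at most $z=t^*<x$. So $x$ is no longer blocked.

Reversing and negating both curves, we unblock $y$ in the same way. This moves only high pairs, so $x$ stays unblocked.

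*Inserting.* If $x$ is not yet a first coordinate, take consecutive pairs $(t,\sigma),(t',\sigma')$ with $u\le t<x<t'$. If the first is not low, insert $(x,\sigma)$. This pair is free because $q_x-r\le s(\sigma)\le q(t)+r\le q_x+r$. If the first is low, the second is not, and we insert $(x,\sigma'')$ with $\sigma''\in[\sigma,\sigma']$ and $s(\sigma'')=q_x-r$.

The new pair is high only if its predecessor is, so $y$ stays unblocked. Insert $y$ symmetrically. ∎

The head and tail of the minimal skeleton $E$ may have many vertices, so we thin them in a way that depends on $s$. Suppose $u,x,y,v$ are consecutive in the current set, and are all in the head or all in the tail. If $q_u,q_y$ share an $s$-cell and $q_x,q_v$ share an $s$-cell, delete $x$ and $y$. Repeat this, always at the first possible place, and call the result $T_s$.

The set $T_s$ is determined by the outline, and contains $1$, $k$ and the ends of all long links. In its head and tail, any four consecutive elements contain a change of $s$-cell in one of the monotone sequences. Each such sequence changes its $s$-cell at most $4m$ times. So $T_s$ has $O(m)$ elements in the head and tail.

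**Lemma 21.** *Let $T_s=\{i_1<\dots<i_h\}$. Then $d_F(q,s)\le r$ if and only if there are $1=j_1\le\dots\le j_h=m-1$ satisfying the following predicates.*

- $(P_1)$ *$q_1$ is near $s_1$, $q_k$ is near $s_m$, and each $q_{i_a}$ is near the edge $s[j_a,j_a+1]$.*
- $(P_2)$ *Each piece $q[i_a,i_{a+1}]$ passes near $s_{j_a+1},\dots,s_{j_{a+1}}$ in this order.*
- $(P_3)$ *If $i_a,i_{a+1}$ bound a long link of $E$ and $j_a=j_{a+1}$, then this link has the same direction as $s[j_a,j_a+1]$.*

*Proof.* We first show that, for any $T$ with $T_s\subseteq T\subseteq E$, the predicates stated for $T$ can be satisfied exactly when a $T$-chain exists.

Given a chain, choose one pair for each $i_a$ and one for each vertex of $s$, using the first and last pairs for the endpoints. Let $j_a$ be the largest $j\le m-1$ whose pair comes no later than that of $i_a$. The predicates follow.

Conversely, assume the predicates hold. By $(P_1)$ and $(P_2)$, it remains to match the vertices assigned to one edge of $s$ to points of that edge, in order. Say the edge is increasing. Match each vertex to the larger of two values: the start of the edge, and the running maximum of these vertices minus $r$. This works unless $q_i-q_{i'}>2r$ for two of them with $i<i'$.

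In that case $p<p'$, and $i,i'$ are not both in the head or both in the tail. So some long link lies between them. By $(P_3)$ no such link is decreasing. By alternation there is then exactly one, increasing from $q_u$ to $q_v$. Now either $i=u$, or $i$ and $u$ are both in the head, so $q_i\le q_u+2r$. Likewise $q_{i'}\ge q_v-2r$. This gives $q_i-q_{i'}\le4r-(q_v-q_u)<2r$, a contradiction.

Next we round $q$. For each $s$-cell meeting the range of $q[1,p]$, choose a representative in that range, taking $q_p$ for its own cell. Replace each head vertex by the representative of its cell. Do the same in the tail, keeping $q_{p'}$ fixed. Call the result $\hat q$.

Rounding is nondecreasing and does not enlarge the ranges of the head and tail. Hence $E$ is a skeleton of $\hat q$. So is $T_s$, because $\hat q_u=\hat q_y$ and $\hat q_x=\hat q_v$ in every deletion.

The argument above uses only the long links and the bounds on these ranges, so it applies to $\hat q$ too. Predicates $(P_1)$ and $(P_2)$ depend only on the $s$-cells of the vertices; for $(P_2)$, visit the vertices of $s$ greedily. Thus, for $T_s\subseteq T\subseteq E$, the curve $q$ has a $T$-chain exactly when $\hat q$ has one.

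If the predicates hold for $T_s$, Lemma 20 gives $d_F(\hat q,s)\le r$. Then $\hat q$ has an $E$-chain, and so does $q$. Lemma 20 now gives $d_F(q,s)\le r$. Conversely, $d_F(q,s)\le r$ gives a $T_s$-chain. ∎

### 8.4 Fréchet distance VC dimension bounds on the line

**Theorem 22.** *For $k,m\ge2$ and $\rho\in\{wF,F\}$, we have $\nu_\rho(1,k,m)=O(k\log m)$.*

*Proof.* Fix $n$ ground curves and a type. We verify the hypothesis of Lemma 8.

*Weak Fréchet distance.* Take $\Delta=\infty$, so that the outline gives the cells of all skeleton vertices. A plain piece has weak Fréchet distance zero from its link. By the triangle inequality, we may replace $q$ by the curve formed by its links.

Whether $d_{wF}(q,s)\le r$ is determined by which vertices of either curve are near which edges of the other, and by whether corresponding endpoints are near [1, Section 8.1]. On the line, all of this is determined by the cells of the vertices of $q$. So the outline determines the subset cut out by the ball.

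*Fréchet distance.* Take $\Delta=2r$. We may assume that the ball contains some ground curve. That curve must make a strict move in the direction of each long link, in order. Since the directions alternate, there are at most $m-1$ long links.

Fix the outline. Then every $T_s$ is known and has size $O(m)$. For each $s$ and each $j\in[m-1]$ we use one monitor. It wakes at every index of $T_s$, by naming the empty interval. There it starts a new greedy attempt to pass near $s_{j+1},s_{j+2},\dots$ in order.

While waiting for a vertex $s_{j'}$, the monitor names the component of $\mathbb R\setminus[s_{j'}-r,s_{j'}+r]$ that contains the current vertex of $q$. If no vertex of $s$ remains, it names $\mathbb R$. When $q_i$ leaves that component, the last edge of $q$ has reached its endpoint and continued monotonically to $q_i$. So the $s$-cell of $q_i$ suffices to update the greedy attempt, which advances by at least one vertex.

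Each monitor wakes $O(m^2)$ times, so $W=O(nm^3)$. The outline and the transcripts determine all predicates of Lemma 21 for all ground curves. By Lemma 9, the number of subsets cut out is small. ∎

**Lemma 23.** $\nu_{dF}(1,k,3)=O(k)$.

*Proof.* Let $s=(a,b,c)$. Let $f$ be the first index with $q_f$ far from $a$, or $k$ if there is none. Let $g$ be the last index with $q_g$ far from $c$, or $1$ if there is none. Then $d_{dF}(q,s)\le r$ exactly when $q_1$ is near $a$, $q_k$ is near $c$, and the following holds:

- if $f\le g$, all of $q_f,\dots,q_g$ are near $b$;
- if $g<f$, at least one of $q_g,\dots,q_f$ is near $b$.

For $i<f$ the vertex $q_i$ is near $a$. So it is near $b$ exactly when it lies in a fixed half-line, namely $[b-r,\infty)$ if $b\ge a$ and $(-\infty,b+r]$ otherwise.

One forward pass of monitors finds all the indices $f$, and one backward pass finds all the indices $g$. Given these, a third pass tests the conditions. Its monitors wake at $1,k,f,g$, and at most once more, when $q$ leaves $[b-r,b+r]$ in the first case or enters the half-line in the second. Each pass has $O(n)$ wake-ups. Apply Lemma 9 three times, and then Lemma 8. ∎

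**Proof of Theorem 2.** The lower bounds in the table are Lemmas 13, 17 and 18. The upper bounds are Theorems 14 and 22, Lemma 23 and (U).

The cases not listed are $\rho=H$, or $\min(k,m)=1$, or $\rho\in\{wF,F\}$ with $\min(k,m)=2$. In the first two, the distance depends only on the minima and maxima of the curves. In the third, one curve is a segment. Then $d_{wF}\le r$ exactly when corresponding endpoints are near and the other curve stays near the segment. For $d_F\le r$, that curve must also never move by more than $2r$ against the segment.

So in each case membership is a fixed Boolean combination of linear inequalities in $r$ and six numbers per curve: its first, last, smallest and largest values, and its largest rise and drop. A family defined by a fixed formula of this kind has bounded VC dimension [12]. ∎

## 9 Linear upper bounds

**Proof of Theorem 3.** The claim about $d_{dH}$ follows from Lemma 10 and (U). The other lower bounds follow from (L). It remains to prove $O(k)$ for points in $\mathbb R^3$, and for segments in $\mathbb R^2$ under $d_{wF}$. The argument is similar in spirit to the linear bound of Dobkin and Gunopulos for halfspaces in $\mathbb R^3$ [13].

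Let $D(s)$ be the closed $r$-neighborhood of $s$. Say that a point $x$ *excludes* $s$ if $x\notin D(s)$. A ball contains a point $s$ exactly when no vertex of its center excludes $s$. For a segment the criterion is the same, with the added condition that corresponding endpoints are near.

*Fixing the radius.* Suppose $n$ elements are shattered, where $n$ is large. We use the standard fact that $O(n)$ polynomials of bounded degree in boundedly many variables have $n^{O(1)}$ connected sign cells [14]. It shows that the endpoint conditions select one of $n^{O(1)}$ subsets.

Now apply it in the variables $(x,r)$ and project the cells to the $r$-axis. The radii fall into $n^{O(1)}$ classes, and within a class the same sets can be excluded by single points. So for some $r$, at least $2^n/n^{O(1)}$ subsets are unions of $k$ excluded sets. By the Sauer–Shelah lemma, such unions shatter a set $S$ with $|S|\ge n/3$.

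After increasing $r$ slightly, all inequalities involving the finitely many witnesses are strict. So we may perturb $S$ into general position. The sets $D(s)$, $s\in S$, have a common interior point $o$, and each singleton is an excluded set.

*A graph.* Join $s,s'\in S$ in a graph $G$ if some point excludes exactly these two. On a walk from a generic $o$ straight to a point $x$, the excluded set grows one element at a time. So every excluded set with at least two elements contains an edge of $G$.

An independent set of $G$ is a union of $k$ excluded sets, and therefore has at most $k$ elements. It suffices to show that $G$ has $O(|S|)$ edges, because it then has an independent set of size $\Omega(|S|)$.

*Points in $\mathbb R^3$.* We show that $G$ is planar, by the classical argument for congruent balls [15]. On the sphere $\partial D(s)$, every other ball cuts out a cap smaller than a hemisphere. Such a cap is spherically convex.

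Since $\{s\}$ is an excluded set, there is a point $w_s\in\partial D(s)$ interior to all other balls. For an edge $ss'$, walk from $o$ to a point excluding exactly $s$ and $s'$, and say that $D(s')$ is left last. The exit point is not interior to $D(s)$. The short great-circle arc from it to $w_{s'}$ therefore contains a point $w_{ss'}$ that lies on both spheres and is interior to all other balls.

Draw the edge as the two short arcs from $w_{ss'}$ to $w_s$ and to $w_{s'}$. Apart from $w_{ss'}$, each arc lies on its own sphere only. Two arcs starting at the same $w_s$ cannot overlap, since each ends at the first other sphere it meets. So this is a drawing without crossings on the boundary of the convex body $\bigcap_sD(s)$.

*Segments in $\mathbb R^2$.* Every edge of $G$ is the pair of the first two sets $D(s)$ left by some ray from $o$. As the ray rotates, this pair changes only at a crossing of two boundaries that excludes exactly one element. It suffices to count these crossings.

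The farthest-segment Voronoi diagram of $h$ segments, which may cross, consists of $O(h)$ straight or parabolic pieces [16]. In general position, the farthest distance equals $r$ at most twice on each piece. So the intersection of any $h$ of the sets $D(s)$ has $O(h)$ boundary crossings on its own boundary.

Following Clarkson and Shor [17], keep each segment independently with probability $1/2$. A crossing that excludes exactly one element becomes such a point with probability $1/8$. Hence there are $O(|S|)$ of these crossings. ∎

## 10 Implications

**Classification of curves.** Learning a class of VC dimension $\nu$ to excess error $\varepsilon$, with failure probability $\delta$, has sample complexity $\Theta((\nu+\log(1/\delta))/\varepsilon^2)$ for small $\varepsilon$ and $\delta$ [18]. In the range of Theorem 1, the sample complexity of classification by metric balls is therefore
$$\Theta\!\left(\frac{dk\log(2km)+\log(1/\delta)}{\varepsilon^2}\right).$$
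In particular, the factor $\log m$ has to be paid for every coordinate of the center. The factor $\log k$ is unavoidable already for planar trajectories with three vertices.

**Approximate range counting on time series.** Let $d=1$ and $m\ge2$. By Theorem 2 and the uniform convergence bound in [18], a random sample of $O((k\log m+\log(1/\delta))/\varepsilon^2)$ curves estimates the fraction of the data in every Fréchet, weak Fréchet or Hausdorff ball to within $\varepsilon$, with probability at least $1-\delta$. For the discrete Fréchet distance with $m\ge4$, the factor $\log(km)$ cannot be replaced by $\log m$.
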